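\documentclass[12pt,reqno]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\mes}{mes}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title[The continuous postage stamp theorem]
  {A short proof of the continuous postage stamp theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Given an open set $A\subseteq(0,1)$ of measure $\alpha>0$, let $G(A)$ be the
supremum of the real numbers which are not finite sums of elements of $A$.
Lev proved that
 $$ G(A)\le(1-\alpha+\alpha\{1/\alpha\})\lfloor1/\alpha\rfloor, $$
and that for $\alpha\le0.1$ this improves to the sharp bound
$G(A)\le(1-\alpha)\lfloor1/\alpha\rfloor$.

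We give a short proof of both estimates, the latter in the range
$\alpha\le1/8$. The only result quoted is Macbeath's inequality for sums of
subsets of the circle. No discretization, exponential sums, or structure
theorems for sumsets are involved.
\end{abstract}

\maketitle

\section{Background: the problem and its earlier solutions}

The postage stamp problem of Frobenius asks for the largest integer which is
not a sum of elements of a given set of positive integers with greatest
common divisor $1$. Erd\H os and Graham \cite{eg} asked how large this
integer can be when the size and the largest element of the set are
prescribed. Dixmier \cite{d} proved their conjectured bound, by working
modulo the largest element and applying Kneser's addition theorem.

A version of the question for open sets of real numbers, weighted by
logarithmic measure, arose in the work of Lenstra and Pomerance and was
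answered by Bleichenbacher; see \cite{lp}. Lev \cite{l} treated Lebesgue
measure. Most of his paper is occupied by the sharp bound for sets of measure
at most $0.1$. For this he passes to residues modulo a large prime and
determines the structure of the resulting set, using exponential sums, the
Cauchy--Davenport theorem, two results of Freiman, and two theorems of his
own on multiple set addition.

Recently Zhuang, Li, Cai, and Yang \cite[Corollary~2.2 and
Proposition~3.3]{z} found, for each $d\le1/2$, the largest possible measure
of $M\cap[0,d]$, where $M\subseteq[0,\infty)$ is a closed additive monoid
avoiding $1$. After rescaling and inner approximation by compact sets, their
formula gives Lev's sharp bound for all measures up to $1/3$. According to
the outline in \cite[Section~2.1]{z}, their proof completes $M$ to a
symmetric monoid and establishes the bound at every corner of an explicit
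piecewise linear function; it takes up a section and an appendix of that
paper.

\section{Preliminaries: an example and the result}\label{s:prelim}

For a subset $A$ of an abelian group and an integer $h\ge1$, we write $hA$
for the sumset $A+\dots+A$ with $h$ summands. For $A\subseteq(0,1)$ put
 $$ \cS(A):=\bigcup_{h\ge1}hA,\qquad G(A):=\sup\,(\R\setminus\cS(A)). $$
Lebesgue measure is denoted by $\mes$, and the fractional part of $x$ by
$\{x\}$. The following example, taken from \cite{l}, shows what to expect.

\begin{example}\label{x:interval}
Let $A=(1-\alpha,1)$ with $0<\alpha\le1$, and let
$k:=\lfloor1/\alpha\rfloor$. Sums of fewer than $k$ elements of $A$ are
smaller than $k-1\le(1-\alpha)k$, and sums of $k$ or more elements are larger
than $(1-\alpha)k$. Hence $G(A)\ge(1-\alpha)k$. If $\alpha>1/2$, then
deleting the point $2(1-\alpha)$ from $A$ deletes it from $\cS(A)$ too, and
gives a set of the same measure with $G(A)\ge2(1-\alpha)$.
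\end{example}

We prove Lev's theorem in the following form.

\begin{maintheorem}
If $A\subseteq(0,1)$ is open and $\alpha:=\mes A>0$, then
 $$ G(A)\le\begin{cases}
      (1-\alpha)\lfloor1/\alpha\rfloor
                      &\text{if \,$0<\alpha\le1/8$},\\
      (1-\alpha+\alpha\{1/\alpha\})\lfloor1/\alpha\rfloor
                      &\text{if \,$1/8\le\alpha\le1/2$},\\
      2(1-\alpha)     &\text{if \,$1/2\le\alpha\le1$}.
    \end{cases} $$
\end{maintheorem}

The statement in \cite{l} has $0.1$ in place of $1/8$. It follows from the
one above, since the first expression never exceeds the second. By
Example~\ref{x:interval}, the first and third estimates cannot be improved.

In view of \cite{z}, our contribution lies in the proof and not in the wider
range. We measure $\cS(A)$ in windows whose length $s$ belongs to the closure
of $\cS(A)$. With $s=\sup A$ this is Dixmier's method, which was carried over
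to the reals in \cite[Section~3]{l}; our Section~\ref{s:dense} is a shortened
form of that argument. Windows of other lengths, including the length given
by the least positive element, are used together with reflection in \cite{z},
where Lemma~\ref{l:growth} below appears in essentially the same form. We
claim no priority for these tools, or for their consequences in
Section~\ref{s:aux}. Our point, made in Section~\ref{s:sparse}, is that two
choices of $s$ settle the sparse case: the first shows that a counterexample
has no element in the middle third of $(0,1)$, and the second then gives the
sharp bound.

We keep the following notation from now on. The set $A$ is as in the theorem,
$S:=\cS(A)$, and $k:=\lfloor1/\alpha\rfloor$. Thus $S\subseteq(0,\infty)$ is
open, $S+S\subseteq S$, and
\begin{equation}\label{e:k}
  k\alpha\le1<(k+1)\alpha.
\end{equation}
We fix a positive number $g\notin S$. As the asserted bounds are
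non-negative, it suffices to prove them with $g$ in place of $G(A)$. Finally,
we put
 $$ \mu(u,v):=\mes\,(S\cap(u,v)),\qquad w_s(x):=\mu(x-s,x), $$
and call $s$ a \emph{modulus} if it is positive and lies in the closure of
$S$.

\section{Proof of the Main Theorem: $1/8\le\alpha\le1$}\label{s:dense}

Since $g\notin S+S$, the sets $S$ and $g-S$ are disjoint. Intersecting both
with an interval $(u,v)$, we obtain the box principle in the form
\begin{equation}\label{e:box}
  \mu(u,v)+\mu(g-v,g-u)\le v-u.
\end{equation}

Our other tool is the classical analogue of the Cauchy--Davenport inequality
for the circle. We give $\R/s\Z$ its natural measure, of total mass $s$.

\begin{theorem}[Macbeath \cite{m}]\label{t:macbeath}
If $s>0$ and $P,Q\subseteq\R/s\Z$ are open and non-empty, then
$\mes(P+Q)\ge\min\{\mes P+\mes Q,\,s\}$.
\end{theorem}

By induction, $\mes(hP)\ge\min\{h\mes P,\,s\}$ for all $h\ge1$. This holds
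for empty $P$ as well.

\begin{lemma}\label{l:growth}
Let $s$ be a modulus. Then $w_s$ is non-decreasing on $(0,\infty)$, and for
all real $x>0$ and integer $h\ge1$ we have
 $$ w_s(hx)\ge\min\{hw_s(x),\,s\}. $$
\end{lemma}

\begin{proof}
We have $S+s\subseteq S$. Indeed, given $u\in S$, openness lets us choose
$s'\in S$ so close to $s$ that $u+s-s'\in S$, and then $u+s\in S$.

Let $P(x)$ be the image of $S\cap(0,x)$ in $\R/s\Z$; this is an open set.
Adding a suitable non-negative multiple of $s$ takes any element of
$S\cap(0,x)$ into $S\cap[x-s,x)$. Hence $P(x)$ is the one-to-one image of the
latter set, and $\mes P(x)=w_s(x)$. The first assertion holds because $P(x)$
grows with $x$. The second follows from $hP(x)\subseteq P(hx)$ and
Theorem~\ref{t:macbeath}.
\end{proof}

\begin{proof}[Proof of the second and third estimates]
We show that for every $\alpha\in(0,1]$,
\begin{equation}\label{e:general}
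  g\le(2-(k+1)\alpha)\,k.
\end{equation}
The right-hand side equals $(1-\alpha+\alpha\{1/\alpha\})k$, and for
$\alpha\ge1/2$ it equals $2(1-\alpha)$, so this covers both estimates.

Take the modulus $s:=\sup A\le1$. Since $A\subseteq(0,s)$, we have
$w_s(s)\ge\alpha\ge\alpha s$, and Lemma~\ref{l:growth} with \eqref{e:k} gives
 $$ w_s(js)\ge j\alpha s\qquad(1\le j\le k). $$
If $g\ge ks$, then \eqref{e:box} for the interval $(0,s)$ yields
$s\ge w_s(s)+w_s(g)\ge(k+1)\alpha s$, contrary to \eqref{e:k}. So $g<ks$.
Now \eqref{e:box} for the interval $(0,g)$ says that $\mu(0,g)\le g/2$, and
therefore
 $$ \frac{k(k+1)}2\,\alpha s\le\sum_{j=1}^k w_s(js)=\mu(0,ks)
                                                \le\frac g2+(ks-g). $$
Thus $g\le g/s\le(2-(k+1)\alpha)k$, which is \eqref{e:general}.
\end{proof}

\section{Auxiliary results}\label{s:aux}

Combining Lemma~\ref{l:growth} with the box principle gives an upper bound
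for the measure of $S$ in a window.

\begin{lemma}\label{l:window}
Let $s$ be a modulus. Then for all real $x>0$ and integer $h\ge1$ we have
 $$ hw_s(x)\le\max\{s,\,hx-g\}. $$
\end{lemma}

\begin{proof}
The case $h=1$ is trivial, so let $h\ge2$ and put $y:=(g+s)/h$. Since
$g-(y-s)=(h-1)y$, inequality \eqref{e:box} for the interval $(y-s,y)$ and
Lemma~\ref{l:growth} give
 $$ s\ge w_s(y)+w_s((h-1)y)\ge\min\{hw_s(y),\,w_s(y)+s\}. $$
So either $hw_s(y)\le s$ or $w_s(y)=0$, and in both cases $hw_s(y)\le s$. For
$x\le y$ the assertion follows by monotonicity. For $x>y$ we note that
sliding a window by $x-y$ adds at most $x-y$ to the measure of $S$ in it,
whence
 $$ hw_s(x)\le hw_s(y)+h(x-y)\le s+hx-(g+s)=hx-g. $$
This proves the lemma.
\end{proof}

\begin{corollary}\label{c:square}
For every $x>0$ we have $\mu(0,x)\le x^2/g$.
\end{corollary}

\begin{proof}
We may suppose that $S\cap(0,x)$ is non-empty. Its supremum $s$ is then a
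modulus, and $\mu(0,x)=w_s(s)$. For $h:=\lceil g/s\rceil$ we have $hs-g<s$,
so Lemma~\ref{l:window} gives $w_s(s)\le s/h\le s^2/g\le x^2/g$.
\end{proof}

\section{Proof of the Main Theorem: $0<\alpha\le1/8$}\label{s:sparse}

\begin{proof}[Proof of the first estimate]
Here $k\ge8$, and we must show that $g\le(1-\alpha)k$. Since
$k-1\le(1-\alpha)k$ by \eqref{e:k}, we may suppose that $g>k-1$.

\medskip\emph{Step }1.\ \
We claim that $\inf A\ge2/3$. Otherwise some positive integer multiple $s$ of
an element of $A$ lies in $[1/3,2/3]$. As $s\in S$, it is a modulus.
Lemma~\ref{l:window} with $x=1$ and $h=k-1$, and Corollary~\ref{c:square},
give respectively
 $$ \mu(1-s,1)\le\frac s{k-1}\qquad\text{and}\qquad
    \mu(0,1-s)\le\frac{(1-s)^2}{k-1}. $$
Adding these inequalities and using $s(1-s)\ge2/9$ and $k\ge8$, we get
 $$ \alpha\le\mu(0,1)\le\frac{1-s(1-s)}{k-1}\le\frac7{9(k-1)}
                                                      \le\frac1{k+1}, $$
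which contradicts \eqref{e:k}.

\medskip\emph{Step }2.\ \
Now take the modulus $s:=\inf A$. By Step 1 we have
$A\subseteq(s,1)\subseteq(1-s,1)$, so that $s\le1-\alpha$ and
$w_s(1)\ge\alpha$. Lemma~\ref{l:window} with $x=1$ and $h=k$ gives
 $$ k\alpha\le\max\{s,\,k-g\}. $$
But $s\le1-\alpha<k\alpha$ by \eqref{e:k}. Hence $k\alpha\le k-g$, that is,
$g\le(1-\alpha)k$.
\end{proof}

\end{document}
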